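\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Stable maps to Looijenga pairs: large degree and Painlev\'e I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every genus, the large degree behaviour of maximal contact log Gromov--Witten invariants for a wide class of orbifold Looijenga pairs. These are the blow-ups of a toric surface at arbitrarily many points, lying on boundary divisors whose rays are contained in an open half-plane. We count curves which also pass through simple points of the boundary, with very general weights. The genus $g$ count in degree $k$ is asymptotic to $C_g\,k^{5(g-1)/2}R^{-k}$, and the constants $C_g$ are given by the first Painlev\'e equation. The surface enters through two numbers only, both read off from a cusp on an explicit spectral curve. In genus one the count is asymptotic to $R^{-k}/48$ for every such pair. We deduce a non-Gaussian limit law for the refined BPS invariants, and in particular for the intersection Betti numbers of moduli spaces of points in projective space.
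\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{BBvG1,BBvG2}, Bousseau, Brini and van Garrel computed the all-genus log Gromov--Witten (GW) invariants of nef Looijenga pairs, and of three families of orbifold pairs built from $\bbP(1,a,b)$. They matched them with local, open and quiver invariants, which ties the log theory to topological strings. Their closed formulas rest on scattering diagrams with few walls. When more points are blown up the walls become dense, and these methods give no formula. It is natural to ask what structure the higher genus theory has in that range.

Topological string theory suggests an answer: in large degree, curve counts should fall into universality classes. Di Francesco and Itzykson \cite{DFI} predicted that plane curves belong to the class of pure two-dimensional gravity, which is governed by the Painlev\'e~I equation. Caporaso, Griguolo, Mari\~no, Pasquetti and Seminara \cite{CGMPS} made the same prediction for local curves. For Hurwitz numbers it is a theorem \cite{Zvo,Li}.

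In this paper we prove this universality for log Calabi--Yau surfaces, with no nefness assumption and no bound on the number of blow-ups. Three special cases illustrate the scope.

\begin{description}
\item[Example I] curves in $\bbP^2$ which are maximally tangent to one line and meet two other lines at prescribed points.
\item[Example II] $\bbP(1,a,b)$ blown up at a point of one toric divisor, with prescribed points on a second. The BPS invariants are the intersection Betti numbers of moduli spaces of points in projective space.
\item[Example III] the same with any number of blow-ups on both divisors. These are the surfaces of the standard tropical vertex \cite{GPS}.
\end{description}

The general theorem allows any number of boundary divisors. It has three limitations. The blown-up rays must lie in an open half-plane. The curves must pass through simple points of the boundary, so our argument does not cover, for instance, Kronecker moduli. Finally, one weight must avoid a countable set. This last condition is vacuous in Examples I and II, and we do not know whether it is ever needed.

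\section{Setup and main results}

\subsection{The enumerative theories}

Let $v_1,\dots,v_n$, with $n\geq2$, be primitive vectors which generate $\bbZ^2$ and satisfy
\[
\omega_{im}:=\det(v_i,v_m)>0\qquad(i<m).
\]
Let $\gamma$ be a primitive vector in the interior of the cone they span, different from each $v_i$. After an $\mathrm{SL}_2(\bbZ)$ transformation we have $\gamma=(0,1)$ and $v_i=(a_i,b_i)$ with $a_i\neq0$. The rays $-v_1,\dots,-v_n,\gamma$ define a toric surface with boundary divisors $D_1,\dots,D_n,D_\infty$. Blowing up $\ell_i\geq0$ distinct smooth points of the boundary on each $D_i$ gives an orbifold Looijenga pair $(Y,D)$.

Throughout, $q=e^{\eps}$ with $\eps=\mathrm{i}\hbar$, and $[r]=q^{r/2}-q^{-r/2}$.

\subsubsection{All genus log GW invariants}

Let $p=(p_{ie})_{1\le e\le\ell_i}$ and $\nu=(\nu_1,\dots,\nu_n)$ be non-negative integers. Put $d_i=\nu_i+\sum_ep_{ie}$, and suppose that $\sum_id_iv_i=k\gamma$ with $k>0$. Blow up $\nu_i$ further points on each $D_i$. Consider the class with intersection number $p_{ie}$ with the original exceptional curves, $1$ with the new ones, $k$ with $D_\infty$, and $0$ with the rest of the boundary. We write $N^{\log}_g(p,\nu)$ for the integral of $(-1)^g\lambda_g$ over the virtual class of genus $g$ stable log maps in this class with one contact point, of order $k$ \cite[\S2]{Bou}. Informally, the curves are maximally tangent to $D_\infty$ and cross $D_i$ at $\nu_i$ prescribed \emph{simple points}.

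Choose weights $s_{ie}>0$, pairwise distinct for each $i$, and $\tau_i\geq0$, with $\ell_i+\tau_i>0$ for all $i$. Fix an index $j$ with $\tau:=\tau_j>0$. The degree $k$ count is the finite sum
\begin{equation}\label{eq:N}
\sN_{g,k}:=(-1)^g\sum_{p,\nu:\ \nu_j\geq1}N_g^{\log}(p,\nu)\prod_{i,e}s_{ie}^{p_{ie}}\prod_i\frac{\tau_i^{\nu_i}}{\nu_i!}.
\end{equation}
We make the following non-degeneracy assumption, which does not depend on the value of $\tau>0$:
\begin{equation}\label{eq:hyp}
\text{for $g=0$ and some $k$, the sum \eqref{eq:N} has a non-zero term with $\nu_j\geq2$.}
\end{equation}

\subsubsection{Quiver DT invariants}

Let $\mathsf Q$ be the acyclic quiver with $\ell_i+\nu_i$ vertices of type $i$, and $\omega_{im}$ arrows from each vertex of type $i$ to each vertex of type $m>i$. Take the dimension vector $(p,1,\dots,1)$, and the King stability $\theta$ which assigns $a_i$ to the vertices of type $i$. Denote by $M(p,\nu)$ the moduli space of semistable representations if stable ones exist, and the empty set otherwise.

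The antisymmetrised Euler form vanishes on $\ker\theta$, and the dimension vector is primitive when $\nu_j\geq1$. In that case the GW/quiver correspondence \cite[\S8]{Bou} and \cite[Theorem~1.1]{MR} give
\begin{equation}\label{eq:IH}
\frac{[1]}{\eps}\sum_gN_g^{\log}(p,\nu)\,\hbar^{2g}=\sum_{m\in\frac12\bbZ}\dim \mathrm{IH}^{\dim M+2m}\big(M(p,\nu)\big)\,q^m.
\end{equation}
This is the refined BPS invariant of the class.

\subsection{The asymptotics}

\subsubsection{Universality}

Define $c_0=-\frac12$ and
\begin{equation}\label{eq:cg}
c_g=2(5g-4)(5g-6)\,c_{g-1}+\sum_{h=1}^{g-1}c_hc_{g-h},
\end{equation}
so that $c_1,c_2,c_3=1,49,9800$. This recursion says that $U=2\sum_g96^{-g}c_g\,\xi^{(1-5g)/2}$ is a formal solution of the Painlev\'e~I equation $U^2+\frac16U''=\xi$.

\begin{thm}\label{thm:main}
Assume \eqref{eq:hyp}, and fix all weights except $\tau$. For every $\tau>0$ outside a countable set there are $R,\kappa>0$ such that, for all $g\geq0$,
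\[
\sN_{g,k}\ \sim\ \frac{2\kappa\,c_g}{(96\kappa)^g\,\Gamma\big(\frac{5g-1}2\big)}\;k^{\frac52(g-1)}R^{-k}\qquad(k\to\infty).
\]
In particular $\sN_{0,k}\sim\frac{\kappa}{2\sqrt\pi}k^{-5/2}R^{-k}$ and $\sN_{1,k}\sim\frac1{48}R^{-k}$.
\end{thm}

\subsubsection{The spectral curve}

Put $P_i(y)=e^{\tau_iy}\prod_e(1+s_{ie}y)$ and $z_i=w^{a_i}t^{b_i}$. Consider the equations
\begin{equation}\label{eq:sys}
A_iB_i=P_i(y_i),\qquad y_i:=z_i\prod_{m<i}A_m^{\omega_{mi}}\prod_{m>i}B_m^{\omega_{im}}\qquad(1\le i\le n).
\end{equation}
The unknowns are power series in $z$ with constant term $1$, such that $A_i$ contains only non-negative powers of $w$ and $B_i-1$ only negative ones. Taking logarithms shows that there is a unique solution. We call $w\mapsto(y_1,\dots,y_n)$ the \emph{spectral curve}.

\begin{thm}\label{thm:curve}
In the setting of Theorem \ref{thm:main}, the series $A_i,B_i$ converge for all $w\in\bbC^*$ and $0<|t|\le R$. The number $R$ is the smallest $t>0$ for which $y_1$ and $y_2$ have a common critical point $w_0>0$. There the curve $(y_1,y_2)$ has an ordinary cusp, and
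\[
\kappa^2=\frac{4\,\omega_{12}\,y_1y_2}{y_1''y_2'''-y_1'''y_2''}\bigg|_{w=w_0,\ t=R},
\]
where primes denote derivatives in $\log w$.
\end{thm}

\subsubsection{The law of the BPS invariants}

Let $X_k$ be the random variable which takes the value $m$ with probability proportional to the sum of $\dim\mathrm{IH}^{\dim M+2m}(M(p,\nu))$ over the classes in \eqref{eq:N}, with the same weights. Let $\mathsf S$ be the centre of mass of Aldous' integrated super-Brownian excursion. By \cite[Theorems 4.1 and 4.2]{JC} its odd moments vanish, and
\begin{equation}\label{eq:ISE}
\mathbb E\,\mathsf S^{2g}=\frac{4\sqrt\pi\,(2g)!\,c_g}{2^{9g/2}\,\Gamma\big(\frac{5g-1}2\big)}.
\end{equation}
These moments satisfy Carleman's condition, so they determine the law.

\begin{thm}\label{thm:law}
In the setting of Theorem \ref{thm:main}, $k^{-5/4}X_k$ converges to $(3\sqrt2\,\kappa)^{-1/2}\,\mathsf S$, in law and with all moments.
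\end{thm}

For comparison, the $q$-binomial coefficients in \cite{BBvG2} have Gaussian coefficients, on the scale $k^{3/2}$. Reineke found the Airy law for non-commutative Hilbert schemes \cite{Rei2}. Choi and Kiem \cite{CK} observed a non-Gaussian shape for points on $\bbP^1$.

\subsubsection{Geometric motivation}

The equations \eqref{eq:sys} are exchange relations of an acyclic cluster variety, so the spectral curve may be thought of as a curve in the mirror of $Y\setminus D$. Its quantisation is a family of difference operators. Near a cusp, two of them should degenerate to differential operators of orders two and three with constant commutator. This is Douglas' form of Painlev\'e~I \cite{Dou}. The same mechanism appears in the topological recursion \cite{EO}, and Painlev\'e~I also describes gradient catastrophes of integrable flows \cite{DGK}.

The difficulty is to show that the radius of convergence is controlled by exactly one ordinary cusp. The series $\log P_i$ alternate in sign, so Perron--Frobenius theory does not apply directly to \eqref{eq:sys}. We use instead that varying $\tau$ is a Toda flow with a positive Hamiltonian. A cusp must travel along this flow at a prescribed speed, and only a cusp at a positive point can keep up with the boundary of convergence.

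\subsection{The techniques}

\subsubsection{Scattering diagrams}

We work in the completed quantum torus with basis $z^d$, $d\in\mathbb N^n$, and product $z^dz^{d'}=q^{\omega(d,d')/2}z^{d+d'}$. It is graded by the $w$-degree $\sum_ia_id_i$, and its degree zero part is commutative. If $\log P_i(y)=\sum_r\pi_{i,r}y^r$, set
\[
E_i=\exp\sum_{r\geq1}\frac{\pi_{i,r}}{[r]}z_i^r,\qquad G=E_1E_2\cdots E_n.
\]
There is a unique factorisation $G=G_-G_0G_+$ in which the logarithms of the factors have negative, zero and positive $w$-degree. The factor $G_0$ is the outgoing wall in the direction $\gamma$. Bousseau's quantum tropical vertex theorem \cite[Theorem~1 and \S3]{Bou} states that
\begin{equation}\label{eq:F}
\eps\log G_0=F=\sum_g\eps^{2g}F_g,\qquad F_g=(-1)^g\sum_{p,\nu}N_g^{\log}(p,\nu)\prod s_{ie}^{p_{ie}}\prod\frac{\tau_i^{\nu_i}}{\nu_i!}\,z^d.
\end{equation}
Here we use that the coefficient of $\tau_i^{\nu_i}/\nu_i!$ is the coefficient of the product of the weights of $\nu_i$ further blow-ups on $D_i$. Thus $F^+:=F-F|_{\tau=0}$ equals $\sum\sN_{g,k}\eps^{2g}t^k$ when $z_i=w^{a_i}t^{b_i}$.

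Write $\partial_i=z_i\partial/\partial z_i$, $D_w=\sum a_i\partial_i$ and $D_t=\sum b_i\partial_i$. The product of the quantum torus is the Moyal product $\sum_r\frac{(\eps/2)^r}{r!}\{f,h\}_r$, where
\[
\{f,h\}_r=\sum_{m=0}^r(-1)^m\binom rm\,D_w^{r-m}D_t^mf\cdot D_w^mD_t^{r-m}h,\qquad\{f,h\}:=\{f,h\}_1.
\]
We fix integers $\alpha,\beta$ with $\alpha a_i+\beta b_i\geq1$ for all $i$, and put $\cD=\alpha D_w+\beta D_t$. Necessarily $\beta>0$.

\subsubsection{Singularity analysis}

We use two standard facts \cite[Theorems IV.6 and VI.4]{FS}. The first is Pringsheim's theorem: a power series with non-negative coefficients is singular at its radius of convergence. The second is the transfer theorem. Suppose that $f$ is holomorphic in $|t|<R$, extends across every boundary point except $R$, and is meromorphic in $u=\sqrt{\log(R/t)}$ near $R$. If its leading singular term is $Cu^{-2e}$, then $[t^k]f\sim Ck^{e-1}R^{-k}/\Gamma(e)$.

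\section{The spectral curve}

\subsection{Exchange relations}

Adjoin commuting invertible elements $\sigma_i$ with $\sigma_iz_m=q^{\delta_{im}}z_m\sigma_i$. These are principal coefficients for a quantum cluster algebra \cite{BZ}. All monomials are symmetrically ordered. Put $H=G_0G_+$ and
\[
K_i=G_-^{-1}E_1\cdots E_i=HE_n^{-1}\cdots E_{i+1}^{-1},
\]
and define
\[
\sA_i=H\sigma_i^{-1}H^{-1},\qquad\sB_i=G_-^{-1}\sigma_iG_-,\qquad\sY_i=K_iz_iK_i^{-1}.
\]

\begin{lem}\label{lem:exch}
With $\zeta_i=z_i\prod_m\sigma_m^{\omega_{mi}}$, we have
\begin{equation}\label{eq:qsys}
\sB_i\sA_i=P_i(q^{1/2}\sY_i),\qquad\sY_i=\zeta_i\prod_{m<i}\sA_m^{\omega_{mi}}\prod_{m>i}\sB_m^{\omega_{im}},
\end{equation}
and $\sY_1\sY_2=q^{\omega_{12}}\sY_2\sY_1$.
\end{lem}

\begin{proof}
Since $\sigma_iE_i\sigma_i^{-1}=E_iP_i(q^{1/2}z_i)$, we get
\[
\sB_i\sA_i=G_-^{-1}\sigma_iG\sigma_i^{-1}H^{-1}=K_iP_i(q^{1/2}z_i)K_i^{-1}.
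\]
Next, $z_i=\zeta_i\prod_{m<i}\sigma_m^{-\omega_{mi}}\prod_{m>i}\sigma_m^{\omega_{im}}$, and $\zeta_i$ commutes with every $z_m$. By the two expressions for $K_i$, conjugation by $K_i$ sends $\sigma_m^{-1}$ to $\sA_m$ for $m\le i$, and $\sigma_m$ to $\sB_m$ for $m>i$. This gives the formula for $\sY_i$. Finally $\sY_2=K_1z_2K_1^{-1}$, so $\sY_1,\sY_2$ satisfy the same commutation relation as $z_1,z_2$.
\end{proof}

From now on we regard $\sA_i$ and $\sB_i$ as series in $z$, by dropping the factor $\sigma_i^{\mp1}$ from each monomial. The $w$-degree zero part of $\sA_i$ comes from $G_0\sigma_i^{-1}G_0^{-1}$. Denoting it by $\sA_i^0$, we find
\begin{equation}\label{eq:A0}
\log\sA_i^0=\frac{2\sinh(\eps\partial_i/2)}{\eps}\,F.
\end{equation}

\begin{lem}\label{lem:pos}
The coefficients of $z^d$ in $\sA_i,\sB_i,\sY_i$ are polynomials in $q^{\pm1/2}$ and the weights, with non-negative coefficients. They are invariant under $q\mapsto q^{-1}$ and have degree $O(|d|^2)$ in $q^{\pm1/2}$.
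\end{lem}

\begin{proof}
The argument is that of framed quiver moduli \cite{ER}. As in \eqref{eq:F}, it suffices to treat the case where all $\tau_i$ vanish. The wall of one blow-up is $\sum_rq^{r^2/2}z^r/|\mathrm{GL}_r(\mathbb F_q)|$. Hence $G$ is the generating series of the stacks of representations of $\mathsf Q$, each counted over $\mathbb F_q$ and multiplied by $q^{-\dim/2}$. Add a source $\infty$ with one arrow to each vertex of type $i$. The part of the new series of dimension one at $\infty$ is $\sigma_iG/[1]$.

Fix a dimension vector $\mathbf d$ of $\mathsf Q$. For small $\eta>0$ put $\theta'(\mathbf e)=\theta(\mathbf e)+\eta|\mathbf e|$ and $\theta'(\infty)=-\theta'(\mathbf d)$. No proper non-zero subvector of $(\mathbf d,1)$ has $\theta'=0$. The Harder--Narasimhan identity \cite{Rei1} factors the new series into parts with $\theta'<0$, $\theta'=0$ and $\theta'>0$. In dimension zero at $\infty$, and up to $\mathbf d$, the outer parts are $G_-$ and $H$. So the coefficient of $(\mathbf d,1)$ in $\sB_i=G_-^{-1}(\sigma_iG)H^{-1}$ comes from the middle part alone. It equals $q^{-\dim M'/2}|M'(\mathbb F_q)|$, where $M'$ is the moduli space of $\theta'$-stable representations. This is a smooth projective variety of dimension $O(|d|^2)$, and its point count is its Poincar\'e polynomial \cite{Rei1}.

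The same argument with a sink applies to $\sA_i$. The positivity and the degree bound for $\sY_i$ follow from \eqref{eq:qsys}. For the symmetry of $\sY_i$, note that the anti-automorphism which inverts $q$ and fixes monomials inverts each $E_m$. By uniqueness of the factorisation it inverts $G_-$, and hence $K_i$.
\end{proof}

In particular the three series are even in $\eps$. By \eqref{eq:qsys} their values at $\eps=0$ are the series $A_i,B_i,y_i$ of \eqref{eq:sys}, which therefore have non-negative coefficients.

\subsection{The Toda flow}

Write $y=y_j=\sum_ly_{(l)}(t)w^l$, and let $y_{\geq0}$, $y_{<0}$ be its parts of non-negative and negative $w$-degree. Put
\[
\varphi_+=\sum_{l>0}l\,y_{(l)}w^l,\qquad\varphi_-=\sum_{l>0}l\,y_{(-l)}w^{-l},\qquad\text{so that }D_wy=\varphi_+-\varphi_-.
\]
The next equation is a flow of the dispersionless Toda hierarchy; compare \cite{UT}. A related quadratic recursion for quiver invariants appears in \cite{BW}.

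\begin{lem}\label{lem:toda}
We have $\partial_\tau F=\frac{\eps}{[1]}(\sY_j)_{(0)}$ and
\begin{equation}\label{eq:toda}
\partial_\tau y=\{y_{\geq0},y_{<0}\}=\{y_{\geq0},y\}.
\end{equation}
Every pair of monomials of $y_{\geq0}$ and $y_{<0}$ contributes positively to the first bracket. Moreover $\varphi_+\neq0$ and $\varphi_-\ne0$.
\end{lem}

\begin{proof}
Differentiating $G=G_-H$ gives $G_-^{-1}\partial_\tau G_-+(\partial_\tau H)H^{-1}=\sY_j/[1]$. The degree zero part is the first claim. The negative part gives $[1]\,\partial_\tau\sY_j=[\sY_j,(\sY_j)_{<0}]$, and \eqref{eq:toda} is the limit $\eps\to0$.

The exponents of $y$ lie in the cone spanned by the $v_i$. If two vectors of that cone have first coordinates $\geq0$ and $<0$ respectively, their determinant is positive. This is the positivity claim. Finally $\partial_\tau^2F_0$ is the degree zero part of the bracket. It is non-zero by \eqref{eq:hyp}, so $y$ has terms of both signs of degree.
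\end{proof}

It follows that $F_0^+$ has non-negative coefficients.

\subsection{Convergence}

Let $R$ be the supremum of the $t>0$ for which all $A_i,B_i$ converge at $(w,t)$ for some $w>0$. The logarithm of \eqref{eq:sys} is a fixed point equation with an analytic majorant, so the series converge for small $z$. Thus $R>0$. The substitution $(w,t)\mapsto(\vartheta^\alpha w,\vartheta^\beta t)$ with $\vartheta<1$ decreases every $z_i$, so convergence for some $w>0$ holds at every $t<R$.

\begin{lem}\label{lem:entire}
If all $A_i,B_i$ converge at $(w_*,t)$ with $w_*,t>0$, then they converge at $(w,t)$ for all $w\in\bbC^*$.
\end{lem}

\begin{proof}
The equations hold on the circle $|w|=w_*$. Suppose that $A_1,\dots,A_{i-1}$ are entire in $w$. Then $y_i$ and $B_i$ are holomorphic outside the circle and continuous up to it, and $B_i>0$ on $[w_*,\infty)$. So $P_i(y_i)/B_i$ continues $A_i$ analytically along $[w_*,\infty)$, and $A_i$ is entire by Pringsheim's theorem. The same argument, with $i$ decreasing, shows that each $B_i$ is entire in $1/w$.
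\end{proof}

By Lemma \ref{lem:pos}, the coefficient of $\eps^{2g}z^d$ in $\sA_i,\sB_i,\sY_i$ is at most a constant times $|d|^{4g}$ times the coefficient of $\eps^0z^d$. Hence the coefficient of $\eps^{2g}$ in each of them converges in a neighbourhood of $z(w,t)$, whenever $0<|t|<R$. By Lemma \ref{lem:toda} the same is true of $F_g^+$.

\begin{prop}\label{prop:bounded}
$R$ is finite, and the $A_i,B_i$ converge at $t=R$.
\end{prop}

\begin{proof}
For $0<t<R$, the function $y$ has a unique minimum $w_c=w_c(t)$ on the positive axis, where $\varphi_+=\varphi_-$. The $\tau$-degree of a coefficient of $z^d$ is at most $d_j$, so $\tau\partial_\tau y\le\cD y$ coefficientwise. At $w_c$ we have $\cD y=\beta D_ty>0$, while \eqref{eq:toda} reads $\partial_\tau y=\varphi_+D_ty$. Therefore
\begin{equation}\label{eq:speed}
\varphi_+(w_c)=\varphi_-(w_c)\le\beta/\tau.
\end{equation}
Choose $l,m>0$ with $y_{(l)},y_{(-m)}\neq0$. Then $y_{(l)}^my_{(-m)}^l$ is bounded on $(0,R)$. It is a non-zero series in positive powers of $t$ with non-negative coefficients, so $R<\infty$.

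As $t\to R$, both $y_{(l)}$ and $y_{(-m)}$ are bounded below. By \eqref{eq:speed}, $w_c$ stays in a compact subset of $(0,\infty)$ and $y_{(-m)}$ is bounded. Keeping one term of the positive bracket in \eqref{eq:toda}, we get
\[
m\,y_{(-m)}D_ty_{(0)}\le\partial_\tau y_{(-m)}\le\tau^{-1}(\beta D_t-\alpha m)\,y_{(-m)}.
\]
Dividing by $y_{(-m)}$ and integrating shows that $y_{(0)}$ is bounded. So $y(w_c)$ is bounded.

All the $A_i,B_i$ are at least $1$ at positive points. If $y_i(w_c)$ is bounded, then so are its factors, and so are $A_i$ and $B_i$ by \eqref{eq:sys}. Hence $y_{i\pm1}(w_c)$ is bounded too. Starting from $i=j$, we see that all $A_i,B_i$ are bounded at $(w_c(t),t)$. By Fatou's lemma they converge at $(w_*,R)$, for any limit point $w_*$ of $w_c$. Now apply Lemma \ref{lem:entire}.
\end{proof}

We write $S(t)=(A_i,B_i)_i$ for the resulting solution of \eqref{eq:sys}. It is continuous on $0<|t|\le R$. We also put $w_0=w_c(R)$, and let $\mu>0$ be the common value of $\varphi_\pm$ at $(w_0,R)$.

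\section{The cusp}

\subsection{The linearised equations}

For an integer $\rho\ge2$, let $\cW_\rho$ be the Banach algebra of Laurent series with $\sum|f_l|\rho^{|l|}<\infty$. We regard \eqref{eq:sys} as a holomorphic equation $\Phi(S,t,\tau)=0$ with values in $\cW_\rho^n$, for $t\in\bbC^*$ and $\tau\in\bbC$. Here $A_i$ and $B_i-1$ range over the non-negative and negative parts of $\cW_\rho$. Let $L=\partial_S\Phi$.

For $0\le m\le n$ and $v=(a,b)\in\bbZ^2$, put
\[
Z_m(v)=w^at^b\prod_{i\le m}A_i^{\det(v_i,v)}\prod_{i>m}B_i^{\det(v,v_i)}.
\]
On solutions these satisfy
\begin{equation}\label{eq:charts}
Z_m(v)=Z_{m-1}(v)\,P_m(y_m)^{\det(v_m,v)},\qquad Z_m(v_m)=y_m.
\end{equation}
Let $e_1,e_2$ be the standard basis. Call a solution \emph{admissible} if the $B_i$ and $D_w\log Z_0(e_1)$ have no zeros on $\rho\le|w|\le\infty$, and the $A_i$ and $D_w\log Z_n(e_1)$ have none on $|w|\le1/\rho$. This is an open condition. The solution $S(t)$ is admissible for all large $\rho$, provided that no $A_i$ vanishes at $w=0$.

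A \emph{variation} $\delta$ is a solution $(\delta S,\delta\log t,\delta\tau)$ of the linearised equation. The kernel of $L$ consists of the variations with $\delta\log t=\delta\tau=0$.

\begin{lem}\label{lem:lin}
At an admissible solution the following hold.
\begin{enumerate}
\item $L$ is Fredholm of index zero.
\item There is an injective linear map $\delta_0\mapsto r$ from $\ker L$ to rational functions of $w$, which vanish at $\infty$ and have poles only in the annulus $1/\rho<|w|<\rho$, such that
\[
\delta_0\log Z_m(v)=r\,D_w\log Z_m(v)\quad\text{for all }m,v.
\]
In particular $\delta_0y_i=r\,D_wy_i$.
\item For each such $r$ and each variation $\delta$, the two functions $r\cdot(\delta\log t+\varphi_\pm\,\delta\tau)$ have no pole in the annulus.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Pi_\pm$ be the projections onto the non-negative and negative parts. Then $L=M_+\Pi_++M_-\Pi_-$, where $M_\pm$ are matrices over $\cW_\rho$. The matrix $M_+$ is lower triangular with diagonal $(B_i)$, and $M_-$ is upper triangular with diagonal $(A_i)$. The operators $\Pi_\mp M_\pm\Pi_\pm$ are norm limits of finite rank operators. By admissibility and Wiener's lemma, $\Pi_+B_i\Pi_+$ is invertible, with inverse $\Pi_+B_i^{-1}\Pi_+$. Likewise $\Pi_-A_i\Pi_-$ is invertible. So $L$ is invertible modulo compact operators, and has index zero.

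For (2) and (3), let $\delta'$ be either $D_w$ or an element of $\ker L$, and let $\delta$ be a variation. Define
\[
\Omega_m(\delta',\delta)=\delta'\log Z_m(e_1)\,\delta\log Z_m(e_2)-\delta'\log Z_m(e_2)\,\delta\log Z_m(e_1).
\]
By \eqref{eq:charts},
\[
\Omega_m-\Omega_{m-1}=\delta'\log y_m\;\delta\log P_m(y_m)-\delta\log y_m\;\delta'\log P_m(y_m).
\]
This vanishes for $m\neq j$, and equals $\delta\tau\cdot\delta'y$ for $m=j$.

We claim that the $\Omega_m$ are holomorphic in the annulus. It is enough to check one of them at each point. If no $A_i$ vanishes at the point, use $\Omega_n$. If $A_m$ vanishes, then $P_m(y_m)=0$ and so $y_m\ne0$. Hence $A_m$ is the only factor of $Z_m$ which vanishes there, and up to regular terms
\[
\Omega_m=\frac{\delta'y_m\,\delta A_m-\delta y_m\,\delta'A_m}{y_mA_m}.
\]
The linearised equation gives $P_m'(y_m)\,\delta y_m\equiv B_m\,\delta A_m$ modulo $A_m$, and likewise for $\delta'$. The zeros of $P_m$ are simple, so the numerator is divisible by $A_m$. This proves the claim.

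Now take $\delta'=D_w$. Then $\Omega_0$ is holomorphic on $|w|>1/\rho$, with value $\delta\log t$ at $\infty$, and $\Omega_n$ is holomorphic on $|w|<\rho$. Their difference is $\delta\tau\,(\varphi_+-\varphi_-)$. Therefore
\begin{equation}\label{eq:Omega}
\Omega_0(D_w,\delta)=\delta\log t+\varphi_-\delta\tau,\qquad\Omega_n(D_w,\delta)=\delta\log t+\varphi_+\delta\tau.
\end{equation}

For $\delta_0\in\ker L$ both expressions vanish. So $\delta_0\log Z_m=rD_w\log Z_m$ for a meromorphic function $r$, which by \eqref{eq:charts} does not depend on $m$. Taking $m=0$ and $m=n$ shows that $r$ is rational, vanishes at $\infty$, and has no poles outside the annulus.

Suppose $r=0$. Then $\delta_0y_i=0$, so $\delta_0\log A_i=-\delta_0\log B_i$. This function is regular at the zeros of $A_i$, because $\delta_0\log Z_i=0$ and the other factors of $Z_i$ do not vanish there. It is therefore holomorphic on $\bbP^1$ and zero at $\infty$, so $\delta_0=0$. This proves (2).

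Finally $r\,\Omega_m(D_w,\delta)=\Omega_m(\delta_0,\delta)$ is holomorphic in the annulus. With \eqref{eq:Omega}, this is (3).
\end{proof}

A non-zero $r$ has a pole. Hence, when $L$ is not invertible, there is no variation with $\delta\log t=1$ and $\delta\tau=0$. In other words,
\begin{equation}\label{eq:transv}
\ker L\neq0\quad\Longrightarrow\quad t\partial_t\Phi\notin\operatorname{im}L.
\end{equation}

\subsection{The positive cusp}

\begin{lem}\label{lem:poscusp}
At $S(R)$, for large $\rho$, the kernel of $L$ contains a non-zero vector with non-negative coefficients. Its function $r$ has a pole at $w_0$. In particular $D_wy_i(w_0)=0$ for all $i$.
\end{lem}

\begin{proof}
The solution $S(R)$ is admissible, since $A_i\geq1$ at $w=0$. Suppose $L$ were invertible. Then $S(t)$ would extend holomorphically past $R$. The series $A_i(\vartheta^\alpha,\vartheta^\beta R)$ and $B_i(\vartheta^\alpha,\vartheta^\beta R)$ in $\vartheta$ would then converge for some $\vartheta>1$, by Pringsheim's theorem. This contradicts the definition of $R$.

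As $t$ increases to $R$ we have $L(t)D_tS=-t\partial_t\Phi$. The image of $L(R)$ is closed, so \eqref{eq:transv} forces $\|D_tS\|\to\infty$. Since $D_wS$ stays bounded, the unit vectors $\cD S/\|\cD S\|$ are sent to $0$ in the limit by $L(R)$. By the Fredholm property, a subsequence converges to a unit vector $\delta_0\in\ker L(R)$. Its coefficients are non-negative.

Then $\delta_0y=rD_wy$ is non-zero with non-negative coefficients, so it is positive at $w_0$. As $D_wy(w_0)=0$, the function $r$ has a pole there. The last claim follows because $rD_wy_i=\delta_0y_i$ is holomorphic.
\end{proof}

\subsection{Uniqueness of the cusp}

We first define the countable set of Theorem \ref{thm:main}. For each $\rho$, consider the admissible solutions $(S,t,\tau)$ at which $L$ is not invertible. By Lyapunov--Schmidt reduction they form, locally, a finite-dimensional complex analytic set. So they are a countable union of connected complex manifolds, on each of which $d\tau$ vanishes either identically or nowhere. We call these manifolds \emph{strata}.

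On a stratum of the first kind, $\tau$ is constant. On a stratum of the second kind, Lemma \ref{lem:lin}(3) shows that $dt$ is proportional to $d\tau$. So locally $t=T(\tau)$ for a holomorphic function $T$, and
\begin{equation}\label{eq:legendre}
-T'/T=\varphi_+(w_1)=\varphi_-(w_1)
\end{equation}
at every pole $w_1$ of every $r$. This gives a countable list of functions $T$, defined on discs.

Let $R_0\in[R,\infty]$ be the number defined like $R$, but for $\tau=0$. Add to the list the following constant functions: $R_0$, if it is finite, and the zeros in $0<|t|<R_0$ of the functions $A_i|_{w=0,\,\tau=0}$.

Call $\tau>0$ \emph{exceptional} if it is the value of $\tau$ on a stratum of the first kind, or if two functions $T_1,T_2$ of the list satisfy
\[
\log|T_1|=\log|T_2|\quad\text{and}\quad\tfrac d{d\tau}\log|T_1|\neq\tfrac d{d\tau}\log|T_2|
\]
there. For each pair such points are isolated, so the exceptional set is countable. From now on $\tau$ is not exceptional.

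\begin{prop}\label{prop:unique}
We have $R<R_0$, and no $A_i|_{w=0}$ or $A_i|_{w=0,\,\tau=0}$ vanishes on $|t|=R$. For large $\rho$, the operator $L$ is invertible at $S(t)$ when $|t|=R$ and $t\neq R$. At $t=R$ its kernel is spanned by a vector $\delta_0$ with non-negative coefficients and
\[
r=\frac{w_0}{w-w_0}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:poscusp}, $S(R)$ lies on a stratum of the second kind. Its function $T_1$ satisfies $T_1(\tau)=R$ and $-T_1'/T_1=\mu>0$. So $R$ is not the modulus of a constant in the list. By \eqref{eq:A0},
\[
A_i|_{w=0}=A_i|_{w=0,\,\tau=0}\cdot\exp(\partial_iF_0^+).
\]
Both factors have non-negative coefficients and constant term $1$, so both converge on $|t|=R$. This proves the first sentence. It also shows that $S(t)$ is admissible on the whole circle for large $\rho$.

Let $|t_1|=R$, and let $w_1$ be a pole of $r$ for some kernel vector at $S(t_1)$. This solution lies on a stratum with function $T_2$, and $|T_2(\tau)|=|T_1(\tau)|$. As $\tau$ is not exceptional, \eqref{eq:legendre} gives
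\[
\mu=\operatorname{Re}\varphi_\pm(w_1,t_1)\le\varphi_\pm(|w_1|,R).
\]
On the positive axis $\varphi_+$ is strictly increasing and $\varphi_-$ is strictly decreasing, and both equal $\mu$ at $w_0$. Hence $|w_1|=w_0$ and equality holds in the triangle inequality. This means that the character
\[
\chi(a,b)=(w_1/w_0)^a(t_1/R)^b
\]
of $\bbZ^2$ is trivial on the exponents of $y$ with $a\neq0$. By the positivity in \eqref{eq:toda}, an exponent of $y$ with $a=0$ plus one with $a<0$ is again an exponent of $y$. So $\chi$ is trivial on all exponents of $y$. Call a series with this property \emph{invariant}.

Suppose that $y_i$ is invariant. By positivity, $\chi(v_i)=1$ and all factors of $y_i$ are invariant. So are $A_i$ and $B_i$, since their product is $P_i(y_i)$. If $i<n$, it follows that $B_{i+1}$ is invariant and that $y_{i+1}$ is $z_{i+1}$ times an invariant series.

Now $y_{i+1}$ has terms of both signs of degree, because it contains $z_{i+1}$ and $D_wy_{i+1}(w_0)=0$. The terms of lowest $\cD$-degree in
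\[
\log B_{i+1}=\big(\log P_{i+1}(y_{i+1})\big)_{<0}
\]
are those of $P_{i+1}'(0)\,(y_{i+1})_{<0}$. Therefore $\chi(v_{i+1})=1$ and $y_{i+1}$ is invariant. In the same way, using $A_{i-1}$, we find that $y_{i-1}$ is invariant if $i>1$. The $v_i$ generate $\bbZ^2$, so $\chi=1$. That is, $t_1=R$ and $w_1=w_0$.

The pole is simple, because $D_wy$ has a simple zero at $w_0$. So $r$ is a multiple of $w_0/(w-w_0)$. The multiple is positive for the vector of Lemma \ref{lem:poscusp}, since $rD_wy>0$ on the positive axis.
\end{proof}

By \eqref{eq:transv}, the solutions near $(S(R),R,\tau)$ form a smooth surface. It has coordinates $(\tau,u)$ with $\partial_uS=\delta_0$ at the base point. Write $\log t=\psi(\tau,u)$. Then $L$ fails to be invertible exactly where $\psi_u=0$.

\begin{prop}\label{prop:fold}
At the base point, $\psi_{uu}\neq0$.
\end{prop}

\begin{proof}
Suppose $\psi_{uu}=0$. The stratum through the base point contains a curve with $d\tau\neq0$, along which $\psi_u=0$. Hence $\psi_{u\tau}=0$ as well.

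Let $w_c(\tau,u)$ be the zero of $D_wy$ near $w_0$, and put $\tilde\mu=\varphi_+(w_c)=\varphi_-(w_c)$. The logarithmic derivatives of $Z_j$ along $D_w,\partial_u,\partial_\tau$ are three linear forms on a plane. Evaluate the linear relation between them on $v_j$, at $w=w_c$. Since $\Omega_j=\Omega_n$, formula \eqref{eq:Omega} gives
\[
\psi_u\,\partial_\tau y(w_c)=(\psi_\tau+\tilde\mu)\,\partial_uy(w_c).
\]
At the base point $\psi_u=0$ and $\partial_uy(w_0)>0$, so $\psi_\tau+\tilde\mu=0$. Differentiating in $u$ then yields $\partial_u\tilde\mu=0$.

On the other hand, differentiating $\varphi_+(w_c)=\varphi_-(w_c)$ gives
\[
\partial_u\tilde\mu=\frac{|D_w\varphi_-|\,\delta_0\varphi_++|D_w\varphi_+|\,\delta_0\varphi_-}{|D_w\varphi_-|+|D_w\varphi_+|}\bigg|_{w_0}.
\]
The series $\delta_0y=w_0D_wy/(w-w_0)$ has non-negative coefficients. It is not constant, because $D_wy$ is non-zero and has no constant term. So $\partial_u\tilde\mu>0$, a contradiction.
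\end{proof}

\section{Higher genus}

\subsection{Pole orders}

The products in \eqref{eq:qsys} involve all the derivatives $\partial_i$, so we let the parameters vary. Fix $\tau$ and write $z_i=x_iw^{a_i}$ with $x\in(\bbC^*)^n$. Then $\partial_i$ acts as $x_i\partial/\partial x_i$ at fixed $w$. Near a point of the line $x_i=t^{b_i}$ we use coordinates $(t,x')$, where $x'$ is transverse to the line and $D_t=t\partial_t$.

Near a point with $|t|=R$ and $t\neq R$, the solution $S$ extends holomorphically, by Proposition \ref{prop:unique}. Near $t=R$ we apply Proposition \ref{prop:fold} and the Morse lemma with parameters. They show that $S$ is a holomorphic function of $(u,x')$, where now
\[
u^2=\log\big(R(x')/t\big)
\]
for a holomorphic function $R(x')$, and $u>0$ for $t<R$ on the line. At the base point $\partial_uS=U_0\delta_0$ with $U_0\neq0$. Since $\cD S$ has non-negative coefficients, $U_0$ is real and negative. We put $\kappa=-U_0$.

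We have $L\,\partial_uS=2u\,t\partial_t\Phi$, and $t\partial_t\Phi$ spans the cokernel of $L$ at the base point. Hence $L^{-1}$ has a simple pole along $u=0$, whose residue takes values in $\ker L$.

Write $(\sA_i,\sB_i)_i=\sum_g\eps^{2g}S_g$, so that $S_0=S$.

\begin{lem}\label{lem:poles}
Each $S_g$ extends holomorphically across the points $t\neq R$ of the circle $|t|=R$. Near $t=R$ and for $g\geq1$, it is meromorphic in $u$ with a pole of order at most $5g-1$. On the line, the coefficient of $u^{1-5g}$ is a multiple $U_g\delta_0$ of $\delta_0$.
\end{lem}

\begin{proof}
The coefficient of $\eps^{2g}$ in \eqref{eq:qsys} is an equation $LS_g=\Psi_g$. Each power of $\eps$ in a product of symmetrically ordered series brings at most one derivative in $x$. So $\Psi_g$ is a finite sum of terms of the following shape.

There is a holomorphic function of $x$, $w$ and the $w$-derivatives of $S_0$. It is multiplied by $e$ factors, each a $w$-derivative of a component of some $\partial^IS_h$, where $h<g$ and $(h,I)\neq(0,\emptyset)$. If the term carries an explicit $\eps^{2m}$, then $\sum h=g-m$ and $\sum|I|\le2m$. If $m=0$, then $e\geq2$.

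We argue by induction on $g$. To absorb the $w$-derivatives we decrease $\rho$ at each step, having started from a large enough value. The first claim is then immediate.

Near $t=R$, each factor has a pole of order at most $5h-1+2|I|$. A term with $e\geq1$ thus has a pole of order at most
\[
5(g-m)-e+4m=5g-m-e\le5g-2,
\]
and a term with $e=0$ has none. Applying $L^{-1}$ gives the result.
\end{proof}

Give $u$ weight $1$ and $\eps^2$ weight $5$, and put
\[
U=\sum_{g\geq0}U_g\,\eps^{2g}u^{1-5g}.
\]
This series is homogeneous of weight $1$. A derivative in $x$ lowers weights by at most $2$. So $\eps^{2m}$ accompanied by $2m$ such derivatives raises them by at least $m$. By Lemma \ref{lem:poles} and \eqref{eq:qsys}, on the line we have
\begin{equation}\label{eq:Yexp}
\sY_i=y_i|_{t=R}+U\,\delta_0y_i+(\text{weight}\geq2).
\end{equation}

\subsection{The Painlev\'e equation}

\begin{prop}\label{prop:PI}
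With $\xi=u^2$, we have
\[
U^2+\frac{\eps^2}6\frac{d^2U}{d\xi^2}=\kappa^2\xi,
\]
and $\kappa^2$ is given by the formula of Theorem \ref{thm:curve}.
\end{prop}

\begin{proof}
The relation $\sY_1\sY_2=q^{\omega_{12}}\sY_2\sY_1$ can be written as
\[
\sY_1\sY_2-\sY_2\sY_1=\tanh(\eps\omega_{12}/2)\,(\sY_1\sY_2+\sY_2\sY_1).
\]
It involves only $D_w$ and $D_t$, so it restricts to the line. Dividing by $\eps$ gives
\begin{equation}\label{eq:string}
\{\sY_1,\sY_2\}+\frac{\eps^2}{24}\{\sY_1,\sY_2\}_3+\cdots=\omega_{12}\,\sY_1\cdot\sY_2+\cdots,
\end{equation}
where the dot is the commutative product. By \eqref{eq:Yexp}, the omitted terms have positive weight.

We evaluate \eqref{eq:string} at $w=w_0$ and extract weight zero. Below, $y_i$ and its derivatives are taken at $(w_0,R)$, where $y_i'=0$. From $\delta_0y_i=w_0D_wy_i/(w-w_0)$ we get
\[
\delta_0y_i(w_0)=y_i'',\qquad D_w\delta_0y_i(w_0)=\tfrac12(y_i'''-y_i'').
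\]
Put $\Delta=y_1'''y_2''-y_1''y_2'''$. At $w_0$, the series $D_w\sY_i$ has weight at least $1$ and $D_t\sY_i$ has weight at least $-1$. So the first bracket contributes $\frac12\Delta\,UD_tU$. In the second bracket, only the terms in which all three $t$-derivatives fall on the same factor reach weight zero. They contribute $\frac{\eps^2}{24}\Delta\,D_t^3U$. Hence
\[
\Delta\Big(\tfrac12UD_tU+\tfrac{\eps^2}{24}D_t^3U\Big)=\omega_{12}\,y_1y_2>0.
\]
In particular $\Delta\neq0$. Since $D_t=-d/d\xi$, integration gives
\[
U^2+\frac{\eps^2}6\frac{d^2U}{d\xi^2}=-\frac{4\omega_{12}y_1y_2}{\Delta}\,\xi.
\]
There is no constant of integration, because no monomial $\eps^{2g}u^{2-5g}$ is independent of $u$. The coefficient of $\eps^0$ identifies the factor on the right with $U_0^2=\kappa^2$.
\end{proof}

Comparing coefficients, we obtain for $g\geq1$
\[
2\kappa U_g=\frac{(5g-4)(5g-6)}{24}\,U_{g-1}+\sum_{h=1}^{g-1}U_hU_{g-h}.
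\]
By \eqref{eq:cg}, the solution is
\begin{equation}\label{eq:Ug}
U_g=\frac{2\kappa\,c_g}{(96\kappa)^g}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:A0},
\[
D_tF^+=\sum_ib_i\,\frac{\eps\partial_i}{2\sinh(\eps\partial_i/2)}\,\log\frac{\sA_i^0}{\sA_i^0|_{\tau=0}}.
\]
By Proposition \ref{prop:unique}, the coefficients of the denominators are holomorphic near the circle $|t|=R$. At $\eps=0$, neither numerators nor denominators vanish on that circle. So Lemma \ref{lem:poles} shows that each $D_tF_g^+$ extends across the circle away from $R$, and that near $R$
\[
D_tF^+=\text{constant}+U\sum_ib_i\,\delta_0\log A_i|_{w=0}+(\text{weight}\geq2).
\]
To evaluate the sum, take $m=n$, $v=e_1$ and $w=0$ in Lemma \ref{lem:lin}(2). This gives
\[
-\sum_ib_i\,\delta_0\log A_i|_{w=0}=r(0)=-1.
\]
Thus the leading singular term of $D_tF_g^+=\sum_kk\,\sN_{g,k}t^k$ is $U_gu^{1-5g}$. The theorem follows from \eqref{eq:Ug} and the transfer theorem.
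\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Convergence is Proposition \ref{prop:bounded} and Lemma \ref{lem:entire}. At $\eps=0$, equation \eqref{eq:string} reads $\{y_1,y_2\}=\omega_{12}y_1y_2$. This excludes a common positive critical point for $0<t<R$. At $t=R$ there is one, by Lemma \ref{lem:poscusp}. It is an ordinary cusp because $\Delta\neq0$, and the formula for $\kappa$ is in Proposition \ref{prop:PI}.
\end{proof}

\section{BPS invariants}

\begin{proof}[Proof of Theorem \ref{thm:law}]
By \eqref{eq:IH},
\[
\mathbb E\,e^{\eps X_k}=\frac{[1]}{\eps}\sum_g\eps^{2g}\,\frac{\sN_{g,k}}{\sN_{0,k}}.
\]
The odd moments of $X_k$ therefore vanish. By Theorem \ref{thm:main}, the factor $[1]/\eps$ does not affect the leading order of the even ones, and
\[
\mathbb E\,X_k^{2g}\sim\frac{4\sqrt\pi\,(2g)!\,c_g}{(96\kappa)^g\,\Gamma\big(\frac{5g-1}2\big)}\,k^{5g/2}.
\]
Now compare with \eqref{eq:ISE}, noting that $2^{9/2}/96=1/(3\sqrt2)$. The method of moments concludes the proof.
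\end{proof}

\subsection{Examples}

In the first two examples the sum \eqref{eq:N} has a single term. Changing $\tau$ then only rescales $t$, so the conclusions of the theorems hold for every $\tau>0$.

\begin{example}[Example I]
Take $v_1=(1,0)$ and $v_2=(-1,1)$, with no blow-ups and $\tau_1=\tau_2=1$. The solution of \eqref{eq:sys} is
\[
y_1=w\,e^{T/w},\qquad y_2=\frac Tw\,e^w,\qquad T=te^T.
\]
The cusp appears at $T=w=1$, so $R=1/e$ and $\kappa^2=2$. Here $D_tF_0=T$, so $N_0^{\log}=k!\,k^{k-2}$ and \eqref{eq:hyp} holds. Stirling's formula confirms Theorem \ref{thm:main} in genus zero.
\end{example}

\begin{example}[Example II]
Let $a>b\geq1$ be coprime. Take $n=2$, $\gamma=av_1+bv_2$ and $j=1$, with $P_1=e^{\tau y}$ and $P_2=1+y$. The toric surface is $\bbP(1,a,b)$. In degree $k$ the quiver has $ak$ sources of dimension one and a sink of dimension $bk$. Its moduli space is
\[
M_k=(\bbP^{bk-1})^{ak}/\!\!/\mathrm{SL}_{bk},
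\]
with the symmetric linearisation. Such spaces were related to curve counts in \cite{RW}. General configurations are stable because $a>b$, so \eqref{eq:hyp} holds by \eqref{eq:IH}.
\end{example}

\begin{cor}
For all coprime $a>b\geq1$ there are $R,\kappa>0$ such that
\[
\dim\mathrm{IH}^*(M_k)\sim(ak)!\,\frac{\kappa}{2\sqrt\pi}\,k^{-5/2}R^{-k}.
\]
The distribution of half the cohomological degree on $\mathrm{IH}^*(M_k)$, centred and divided by $k^{5/4}$, converges to the law of $(3\sqrt2\,\kappa)^{-1/2}\,\mathsf S$.
\end{cor}

For $(a,b)=(2,1)$ the constants are explicit. Take $v_1=(1,0)$, $v_2=(-2,1)$ and $\tau=1$. The equations \eqref{eq:sys} give
\[
y_1=w+T+|\zeta|^2/w,\qquad y_2=t\,e^{T+w}/w^2,
\]
where $\zeta,\bar\zeta$ are the zeros of $B_2$ and $T=-2\operatorname{Re}\zeta$. They satisfy $\zeta^2=-te^{T+\zeta}$, so they are not real. At the cusp, $w_0=2=|\zeta|$. Write $\zeta=2e^{\mathrm i(\pi/2+d)}$ with $|d|<\pi/2$. Comparing arguments gives $d=\cos d$, so $d=0.7390\ldots$. Comparing moduli and applying Theorem \ref{thm:curve}, we find $R=4e^{-2\sin d}$ and $\kappa^2=2(1+\sin d)$. Hence
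\[
\dim\mathrm{IH}^*\big((\bbP^{k-1})^{2k}/\!\!/\mathrm{SL}_k\big)\sim(2k)!\,\sqrt{\frac{1+\sin d}{2\pi}}\;k^{-5/2}\Big(\frac{e^{2\sin d}}4\Big)^k.
\]
For $k=1,2,3$ the left side is $1,2,21$, and the right side is approximately $0.99,\ 2.03,\ 21.2$.

\begin{example}[Example III]
Keep $a>b$, $j=1$ and the vectors of Example II, and blow up any numbers $\ell_1\geq0$ and $\ell_2\geq1$ of points on $D_1$ and $D_2$. The sum \eqref{eq:N} contains the term of Example II, so \eqref{eq:hyp} holds. Theorems \ref{thm:main}, \ref{thm:curve} and \ref{thm:law} therefore apply to all these pairs. They apply equally after adding any further rays inside the cone, other than $\gamma$, with further blow-ups on the corresponding divisors.
\end{example}

\end{document}
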